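# Self-adjoint extensions by additive perturbations: a proof by rotating the graph

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $S$ be the restriction of a self-adjoint operator $A$ to a dense, graph-closed subspace $N$. Posilicano proved that the self-adjoint extensions of $S$ whose domains meet $D(A)$ exactly in $N$ are additive perturbations of $A$, parametrized by self-adjoint boundary conditions. We give a short, self-contained proof. The map $(u,v)\mapsto(u-Av,\,Au+v)$ is unitary, preserves adjoints, and carries the graph of the zero operator to the graph of $A$. It therefore suffices to extend the zero operator on $N$, which is linear algebra. We also derive Kreĭn's formula and both conversion formulas for von Neumann's parameter.

## 1. The theorem

Inner products are conjugate-linear in the first variable. Let $A$ be self-adjoint in a complex Hilbert space $H$. Let $H_+$ be $D(A)$ with the inner product
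$$\langle u,v\rangle_+=\langle u,v\rangle+\langle Au,Av\rangle .$$
Let $\tau:H_+\to\mathfrak h$ be a bounded surjection onto a Hilbert space, and assume that $N=\ker\tau$ is dense in $H$. Put $S=A|_N$. Throughout, $N^\perp$ is the orthogonal complement of $N$ **in $H_+$**. Every dense, graph-closed $N$ arises in this way: take for $\tau$ the orthogonal projection onto $N^\perp$.

Let $H_-$ be the space of continuous conjugate-linear functionals on $H_+$, and write $\langle w,F\rangle$ for $F(w)$. The inner product of $H$ embeds $H$ in $H_-$. Define $\bar A:H\to H_-$ and $\tau^*:\mathfrak h\to H_-$ by
$$\langle w,\bar A\phi\rangle=\langle Aw,\phi\rangle,\qquad 
\langle w,\tau^*q\rangle=\langle\tau w,q\rangle\qquad(w\in H_+).$$
Thus $\bar A$ is the continuous extension of $A$ to $H$. For $z\in\rho(A)$ put
$$R(z)=(z-A)^{-1},\qquad \breve G(z)=\tau R(z):H\to\mathfrak h,\qquad G(z)=\breve G(\bar z)^*:\mathfrak h\to H.$$
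Fix $z_0=a+ib$ with $a,b$ real and $b\ne0$, and set
$$G_\star=\tfrac12\big(G(z_0)+G(\bar z_0)\big),\qquad G_\diamond=\tfrac12\big(G(z_0)-G(\bar z_0)\big).$$

The main result of [P03], contained in its Theorems 3.4 and 4.1 and Corollary 4.4, is the following.

**Theorem 1 (additive decomposition).**

**(a)** *Each $\phi\in D(A)+G_\star\mathfrak h$ has a unique representation $\phi=u+G_\star q$ with $u\in D(A)$ and $q\in\mathfrak h$. This space is $D(S^*)$, and*
$$S^*\phi=\bar A\phi+\tau^*q=Au+aG_\star q+ibG_\diamond q .$$

**(b)** *For a self-adjoint operator $\Theta$ in $\mathfrak h$, define*
$$A_\Theta\phi=\bar A\phi+\tau^*q,\qquad 
D(A_\Theta)=\{u+G_\star q:\ u\in D(A),\ q\in D(\Theta),\ \tau u=\Theta q\}.$$
*Then $\Theta\mapsto A_\Theta$ is a bijection onto the set of self-adjoint extensions $L$ of $S$ with $D(L)\cap D(A)=N$. If $\Theta$ has a bounded inverse, then $A_\Theta\phi=\bar A\phi+\tau^*\Theta^{-1}\tau u$.*

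In the notation of [P03], $u=\phi_\star$, $q=Q_\phi$ and $T_\Theta\phi=\tau^*q$. No semiboundedness or spectral gap is assumed. The space $\mathfrak h$ may have any dimension, and $\Theta$ may be unbounded.

We prove Theorem 1 in Section 3. Sections 4 and 5 state and prove the companion results of [P03] on Kreĭn's formula and von Neumann's parameter.

## 2. Earlier proofs and what is new

**The resolvent proof.** The original argument [P03], based on [P01], starts from Kreĭn's formula. It proves that the operator $\Theta+\Gamma(z)$ in that formula is invertible. It then checks that the formula defines an injective, symmetric pseudo-resolvent, and recovers the operator and its domain. To identify $S^*$ and show that no extension is missed, it uses von Neumann's extension theory [vN30] and a Cayley transform criterion from [GMT].

Streamlined accounts appear in [P08, §2] and [P20, §2.1]. The first relies on [P03] for completeness of the parametrization. The second assumes a real resolvent point for ease of exposition, and relies on [P03] for the identification of $S^*$. Kurasov and Kuroda [KK] give a related direct treatment of Kreĭn's formula.

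**The boundary triple proof.** The shortest earlier proof known to me is that of [P04, Theorem 3.1 and Corollary 3.2]. It has three stages.

1. Determine $S^*$. This is quoted from [P03]. Alternatively, one can prove $D(S^*)=D(A)\dotplus\ker(S^*-z)$ and $\ker(S^*-z)=\operatorname{ran}G(z)$, and then pass from $G(z)$ to $G_\star$.
2. Verify Green's identity for the boundary values $q$ and $\tau u$, by expanding its regular, singular and mixed terms.
3. Apply the Bruk–Kochubei classification of extensions by boundary triples (see [GG]).

The additive formula is a separate computation.

**What is new.** The theorems are Posilicano's. The contribution here is a proof that reduces the extension problem for $A$, by one unitary map, to the same problem for the zero operator. To my knowledge the theorem has not been proved this way before. The reduction removes the work in the stages above, even if the results cited there are proved in line.

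- The adjoint of the zero operator on $N$ is $H_+\times N^\perp$, by inspection. No deficiency space has to be found and no domain decomposition has to be proved.
- There is no Green's identity to compute. For the zero operator it is the definition of the Hilbert space adjoint of $\tau$.
- The classification becomes the correspondence between subspaces under a surjective linear map.
- Rotating back gives $G_\star$ directly, and the additive formula is a single cancellation.

The proof of Theorem 1 uses no resolvent identity, no estimate and no result of extension theory. The background needed is the projection theorem, the bounded inverse (or closed graph) theorem, and the fact that self-adjoint operators have real spectrum.

**Borrowed ideas.** The orthogonal decomposition in Step 1 is von Neumann's [vN32], and adjoints of subspaces are used as in Arens [Ar]. Step 2 is the boundary triple argument in its most degenerate case. The zero operator on a subspace also appears in [HLS]. The decomposition $D(S^*)=D(A)\dotplus AN^\perp$, which we obtain along the way, is known; see [Sch, Ch. 14]. Deriving Kreĭn's formula by solving the boundary value problem is standard [DM, Sch], and identity (7) below appears in [P20].

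## 3. Proof of Theorem 1

**Normalization.** Replace $A,\tau,\Theta$ and the spectral parameter $z$ by $(A-a)/b$, $\tau/b$, $\Theta/b$ and $(z-a)/b$. The graph norm changes to an equivalent norm and $R(z)$ is multiplied by $b$. Hence $\breve G(z)$, $G(z)$, $G_\star$, $G_\diamond$ and the boundary condition are unchanged, while $S$, $\bar A$ and $A_\Theta$ undergo the same affine change as $A$. So we may assume $z_0=i$.

**Notation.** We identify operators with their graphs. For a Hilbert space $X$, put $J(x,y)=(-y,x)$ on $X\oplus X$. The adjoint of a linear subspace $M\subset X\oplus X$ is
$$M^*=(JM)^\perp=\{(x',y'):\ \langle x',y\rangle=\langle y',x\rangle\text{ for all }(x,y)\in M\}.$$
For a densely defined operator this is the usual adjoint.

Let $t:\mathfrak h\to H_+$ be the Hilbert space adjoint of $\tau$, so that
$$\langle w,tq\rangle_+=\langle\tau w,q\rangle .$$
The map $\tau$ vanishes on $N$ and is an isomorphism from $N^\perp$ onto $\mathfrak h$. Hence $t$ is an isomorphism from $\mathfrak h$ onto $N^\perp$.

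### Step 1. The rotation

Since $A$ is closed, the equation $A=A^*$ says that $H\oplus H$ is the orthogonal sum of $A$ and $JA$. The map $u\mapsto(u,Au)$ is unitary from $H_+$ onto the graph of $A$. Therefore
$$W(u,v)=(u,Au)+J(v,Av)=(u-Av,\ Au+v)$$
is unitary from $H_+\oplus H_+$ onto $H\oplus H$. Also $WJ=JW$, because $J^2=-1$. Consequently
$$(WM)^*=W(M^*)\qquad\text{for every subspace }M\subset H_+\oplus H_+ .\tag{1}$$
Finally, $S=W(N\times\{0\})$, and $N\times\{0\}$ is the zero operator on $N$.

### Step 2. Extensions of the zero operator

By the definition of the adjoint,
$$(N\times\{0\})^*=H_+\times N^\perp=\{(u,tq):\ u\in H_+,\ q\in\mathfrak h\}.\tag{2}$$
The map $(u,tq)\mapsto(q,\tau u)$ sends this space onto $\mathfrak h\oplus\mathfrak h$, with kernel $N\times\{0\}$. So each subspace between $N\times\{0\}$ and its adjoint has the form
$$M_\Theta=\{(u,tq):\ (q,\tau u)\in\Theta\}$$
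for exactly one subspace $\Theta\subset\mathfrak h\oplus\mathfrak h$.

Since $M_\Theta\supset N\times\{0\}$, every element of $M_\Theta^*$ has the form $(u',tq')$, by (2). The condition $\langle u',tq\rangle_+=\langle tq',u\rangle_+$ defining $M_\Theta^*$ reads $\langle\tau u',q\rangle=\langle q',\tau u\rangle$. Here $(q,\tau u)$ runs through all of $\Theta$, so the condition says that $(q',\tau u')\in\Theta^*$. Thus
$$M_\Theta^*=M_{\Theta^*}.\tag{3}$$

### Step 3. Rotating back

The map $R(\mp i):H\to H_+$ is unitary, because $\|(\mp i-A)u\|=\|u\|_+$. Its adjoint is therefore its inverse $\mp i-A$. Taking the adjoint of $\tau R(\mp i)$ gives
$$G(\pm i)=(\mp i-A)t,\qquad G_\star=-At,\qquad iG_\diamond=t.\tag{4}$$

*Proof of (a).* By (1), (2) and (4), the graph of $S^*$ consists of the pairs
$$W(u,tq)=(u+G_\star q,\ Au+tq),\qquad u\in H_+,\ q\in\mathfrak h.\tag{5}$$
Since $N$ is dense, $S^*$ is an operator. So $\phi=u+G_\star q$ determines the pair (5). It then determines $u$ and $q$, because $W$ and $t$ are injective. For every $w\in H_+$,
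$$\langle w,\bar A\phi+\tau^*q\rangle
=\langle Aw,\,u-Atq\rangle+\langle w,tq\rangle_+
=\langle w,\,Au+tq\rangle .\tag{6}$$
Hence $\bar A\phi+\tau^*q=Au+tq=S^*\phi$. Since $t=iG_\diamond$, this proves (a).

*Proof of (b).* Every self-adjoint extension of $S$ lies between $S$ and $S^*$. By Step 2 and (1), these extensions are exactly the operators $L=WM_\Theta$ with $\Theta=\Theta^*$, and $L$ determines $\Theta$. By (5), $L$ is the restriction of $S^*$ by the condition $(q,\tau u)\in\Theta$.

By the uniqueness in (a), $\phi\in D(A)$ if and only if $q=0$. So
$$D(L)\cap D(A)=\{u\in H_+:\ (0,\tau u)\in\Theta\}.$$
Since $\tau$ is onto, this equals $N$ exactly when $\Theta$ contains no pair $(0,p)$ with $p\neq0$, that is, when $\Theta$ is an operator. Such a $\Theta$ is densely defined, because $p\perp D(\Theta)$ implies $(0,p)\in\Theta^*=\Theta$. It is thus a self-adjoint operator in the usual sense, and $L=A_\Theta$.

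If $\Theta$ has a bounded inverse, then $q=\Theta^{-1}\tau u$, which gives the last assertion. ∎

The proof also classifies the remaining self-adjoint extensions of $S$, treated in [P08]. They correspond to the subspaces $\Theta=\Theta^*$ that are not operators, and they obey the same additive formula.

## 4. Kreĭn's formula

Together with Theorem 1, the next statement contains the theorem of [P03, §2]. The "only if" direction appears in [P04].

**Theorem 2.** *Let $\Theta$ be a self-adjoint operator in $\mathfrak h$ and let $z\in\rho(A)$. Then $\Gamma(z)=\tau(G_\star-G(z))$ is a well-defined bounded operator on $\mathfrak h$. Moreover, $z\in\rho(A_\Theta)$ if and only if $\Theta+\Gamma(z)$ has a bounded, everywhere defined inverse. This holds in particular for every non-real $z$. Whenever it holds,*
$$(z-A_\Theta)^{-1}=R(z)+G(z)\big(\Theta+\Gamma(z)\big)^{-1}\breve G(z).$$

*Proof.* The normalization of Section 3 divides $\Theta+\Gamma(z)$ by $b$ and multiplies both sides of the formula by $b$. So we may again take $z_0=i$.

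We have $\langle w,(z-\bar A)\phi\rangle=\langle(\bar z-A)w,\phi\rangle$ for $w\in H_+$ and $\phi\in H$. Since $\bar z-A$ is onto, $z-\bar A$ is injective on $H$. Taking $\phi=G(z)q$ gives
$$(z-\bar A)G(z)=\tau^*.\tag{7}$$
By (6) with $u=0$, we have $\bar AG_\star+\tau^*=t$. So $(z-\bar A)(G_\star-G(z))=zG_\star-t$, and injectivity gives
$$G_\star-G(z)=R(z)(zG_\star-t).$$
This operator is bounded from $\mathfrak h$ to $H_+$, so $\Gamma(z)$ is well defined and bounded.

It also follows that we can write the elements $\phi=u+G_\star q$ of $D(S^*)$ as
$$\phi=R(z)f+G(z)q,\qquad\text{where}\quad u=R(z)f-(G_\star-G(z))q,$$
and that $(f,q)\mapsto\phi$ is a bijection from $H\times\mathfrak h$ onto $D(S^*)$. Theorem 1(a) and (7) give $(z-S^*)\phi=f$. The boundary condition $\tau u=\Theta q$ becomes
$$q\in D(\Theta),\qquad\big(\Theta+\Gamma(z)\big)q=\breve G(z)f.\tag{8}$$

Thus, for each $f$, the solutions $\phi$ of $(z-A_\Theta)\phi=f$ correspond bijectively to the solutions $q$ of (8). Since $\breve G(z)$ is onto, $z-A_\Theta$ is bijective if and only if $\Theta+\Gamma(z)$ is. Both operators are closed, so their inverses are then bounded, and solving (8) gives the formula. Non-real $z$ belong to $\rho(A_\Theta)$ because $A_\Theta$ is self-adjoint by Theorem 1. ∎

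Taking $f=0$ in the parametrization of $D(S^*)$ above also gives
$$\ker(z-S^*)=\operatorname{ran}G(z).\tag{9}$$

## 5. Von Neumann's parameter

As in [P03, §4], take $z_0=i$. Put
$$G_\pm=G(\pm i),\qquad\Gamma=\Gamma(i),\qquad K_\pm=\ker(S^*\mp i),\qquad U_A=(i-A)(-i-A)^{-1}.$$
For a unitary $U:K_+\to K_-$, von Neumann's self-adjoint extension $S_U$ is the restriction of $S^*$ to $N+(1+U)K_+$. The next statement gives the rest of [P03, Theorem 4.1], and [P03, Theorem 4.3].

**Theorem 3.**

**(a)** *The maps $G_\pm:\mathfrak h\to K_\pm$ are continuous bijections. They are unitary when $\mathfrak h$ carries the inner product $\langle q,-i\Gamma q'\rangle$.*

**(b)** *For every self-adjoint operator $\Theta$ in $\mathfrak h$, the operator*
$$U=-G_-\big(1+2(\Theta-\Gamma)^{-1}\Gamma\big)G_+^{-1}$$
*is unitary from $K_+$ onto $K_-$, and $S_U=A_\Theta$.*

**(c)** *Let $S_U$ be one of von Neumann's self-adjoint extensions, with $D(S_U)\cap D(A)=N$. Then $U+U_A$ is injective on $K_+$, the operator*
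$$\Theta=i\,\breve G(i)(U-U_A)(U+U_A)^{-1}G_-,\qquad D(\Theta)=G_-^{-1}(U+U_A)K_+,$$
*is densely defined and self-adjoint, and $A_\Theta=S_U$.*

*Proof.* (a) By (4), $G_\pm=G_\star\mp it$. Hence $\Gamma=i\tau t$, which is a bijection of $\mathfrak h$, and $\Gamma(-i)=-\Gamma$. Again by (4),
$$\langle G_\pm q,G_\pm q'\rangle=\langle tq,tq'\rangle_+=\langle q,-i\Gamma q'\rangle .$$
So the maps $G_\pm$ are injective and isometric for this inner product. By (9) they are onto $K_\pm$.

(b) For $n\in N$ and $q_\pm\in\mathfrak h$, the vector $\phi=n+G_+q_++G_-q_-$ equals $u+G_\star q$ with
$$u=n+it(q_--q_+),\qquad q=q_++q_- .$$
Since $H_+=N\oplus t\mathfrak h$, the map $(n,q_+,q_-)\mapsto(u,q)$ is a bijection onto $H_+\times\mathfrak h$. In particular,
$$D(S^*)=N\dotplus K_+\dotplus K_- .\tag{10}$$
The boundary condition reads $q\in D(\Theta)$ and $\Gamma(q_--q_+)=\Theta q$. Its solutions are therefore
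$$q_\pm=\tfrac12\Gamma^{-1}(\Gamma\mp\Theta)q,\qquad q\in D(\Theta),\tag{11}$$
with $n$ arbitrary.

By Theorem 2 at $z=\mp i$, both maps $q\mapsto q_\pm$ are bijections from $D(\Theta)$ onto $\mathfrak h$. So $UG_+q_+=G_-q_-$ defines a linear bijection $U:K_+\to K_-$, and $D(A_\Theta)=N+(1+U)K_+$. This is the stated operator, because
$$q_-=q-q_+=-\big(1+2(\Theta-\Gamma)^{-1}\Gamma\big)q_+ .$$
It is isometric because, by (a),
$$\|G_-q_-\|^2-\|G_+q_+\|^2
=\operatorname{Re}\langle q_-+q_+,\,-i\Gamma(q_--q_+)\rangle
=\operatorname{Re}\big(-i\langle q,\Theta q\rangle\big)=0 .$$

(c) By Theorem 1(b), $S_U=A_\Theta$ for some self-adjoint operator $\Theta$. It remains to compute this $\Theta$. By (10), $U$ is the operator constructed from $\Theta$ in (b).

By (4), $U_AG_+=G_-$ and $i\breve G(i)G_-=i\tau t=\Gamma$. So, for $q\in D(\Theta)$ and $q_\pm$ as in (11),
$$(U+U_A)G_+q_+=G_-q,\qquad 
i\breve G(i)(U-U_A)G_+q_+=\Gamma(q_--q_+)=\Theta q .$$
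The map $q\mapsto G_+q_+$ is a bijection from $D(\Theta)$ onto $K_+$. The first identity therefore shows that $U+U_A$ is injective on $K_+$, with range $G_-D(\Theta)$. The second then gives the stated formula for $\Theta$. ∎

## References

[Ar] R. Arens, *Operational calculus of linear relations*, Pacific J. Math. **11** (1961), 9–23.

[DM] V. A. Derkach and M. M. Malamud, *Generalized resolvents and the boundary value problems for Hermitian operators with gaps*, J. Funct. Anal. **95** (1991), 1–95.

[GG] V. I. Gorbachuk and M. L. Gorbachuk, *Boundary Value Problems for Operator Differential Equations*, Kluwer, 1991.

[GMT] F. Gesztesy, K. A. Makarov and E. Tsekanovskii, *An addendum to Krein's formula*, J. Math. Anal. Appl. **222** (1998), 594–606.

[HLS] S. Hassi, J.-P. Labrousse and H. de Snoo, *Selfadjoint extensions of relations whose domain and range are orthogonal*, arXiv:1910.10645.

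[KK] P. Kurasov and S. T. Kuroda, *Krein's resolvent formula and perturbation theory*, J. Operator Theory **51** (2004), 321–334.

[P01] A. Posilicano, *A Kreĭn-like formula for singular perturbations of self-adjoint operators and applications*, J. Funct. Anal. **183** (2001), 109–147.

[P03] A. Posilicano, *Self-adjoint extensions by additive perturbations*, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) **2** (2003), 1–20; arXiv:math/0104226.

[P04] A. Posilicano, *Boundary triples and Weyl functions for singular perturbations of self-adjoint operators*, Methods Funct. Anal. Topology **10** (2004); arXiv:math/0309077.

[P08] A. Posilicano, *Self-adjoint extensions of restrictions*, Oper. Matrices **2** (2008); arXiv:math-ph/0703078.

[P20] A. Posilicano, *On the self-adjointness of $H+A^*+A$*, arXiv:2003.05412.

[Sch] K. Schmüdgen, *Unbounded Self-adjoint Operators on Hilbert Space*, Graduate Texts in Mathematics 265, Springer, 2012.

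[vN30] J. von Neumann, *Allgemeine Eigenwerttheorie Hermitescher Funktionaloperatoren*, Math. Ann. **102** (1930), 49–131.

[vN32] J. von Neumann, *Über adjungierte Funktionaloperatoren*, Ann. of Math. **33** (1932), 294–310.
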